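\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\core}{C_0^{\infty}(\Omega)}
\newcommand{\Wloc}{W^{1,p}_{\loc}(\Omega)}
\newcommand{\Wc}{W^{1,p}_{c}(\Omega)}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the characterization of criticality\\ for half-linear equations with the $(p,A)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a nonnegative functional
$$\cQ_{A,V}(\varphi)=\int_\Omega\big(|\nabla\varphi|_A^p+V|\varphi|^p\big)\dx,\qquad \varphi\in\core,$$
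on a domain $\Omega\subseteq\R^n$, where $1<p<\infty$, the matrix $A$ is symmetric, measurable and locally uniformly elliptic, and $V$ is locally bounded. We give a short proof of the theorem of Pinchover and Regev that characterizes the criticality of $\cQ_{A,V}$ by null sequences, ground states and positive supersolutions. From elliptic theory we use only Harnack's inequality and the continuity of solutions. The argument is the same for all $p$, and it removes the H\"older continuity of $A$ that was assumed for $p<2$.

\medskip
\noindent{\em Keywords.} Criticality theory, ground state, half-linear equations, null sequence, $p$-Laplacian, positive solutions.
\end{abstract}

\section{Introduction}\label{sec_intro}

This paper concerns the functional
$$\cQ_{A,V}(\varphi):=\int_\Omega\big(|\nabla\varphi|_A^p+V|\varphi|^p\big)\dx,\qquad |\xi|_A^2:=A(x)\xi\cdot\xi,$$
and the positive solutions of the associated half-linear equation
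\begin{equation}\label{eq}
Q_{A,V}(u):=-\nabla\cdot\big(|\nabla u|_A^{p-2}A\nabla u\big)+V|u|^{p-2}u=0\qquad\mbox{in }\Omega.
\end{equation}
Criticality theory starts from an alternative for nonnegative $\cQ_{A,V}$. Either the inequality $\cQ_{A,V}\geq0$ can be improved by a strictly positive weight, or the functional has a ground state, which is then the only positive supersolution of \eqref{eq}.

For $A=I$ and general $p$ this is due to Pinchover and Tintarev \cite{PT1,PT3}. For the $(p,A)$-Laplacian it is the Main Theorem of Pinchover and Regev \cite[Theorem~6.1]{PR}. Pinchover and Psaradakis \cite{PP} extended it to Morrey potentials and dispensed with the boundary point lemma, and Hou, Pinchover and Rasila \cite{HPR} treated more general principal parts.

These proofs share a common plan. One first obtains a positive solution $v$ from the Agmon-Allegretto-Piepenbrink (AAP) theorem, whose proof involves the principal eigenvalue, maximum principles, the Dirichlet problem and the Harnack convergence principle. One then controls a null sequence through its quotient by $v$, with separate arguments for $p\geq2$ and $p<2$. The second case requires $\nabla v$ to be locally bounded, which is why \cite{PR} assumes $A\in C^\alpha$ when $p<2$. It was suggested in \cite[Remark~1.1]{PP} that such extra regularity might be unnecessary. A local Lipschitz condition for $p<2$ still appears in the recent paper \cite{Hou}.

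Our aim is to prove all of \cite[Theorem~6.1]{PR} by a shorter route. We reverse the order of the argument, and show that null sequences are compact {\em before} any positive solution in $\Omega$ is known. Harnack's inequality, applied to an auxiliary minimizer, bounds them in $L^p_\loc$. A single convexity inequality then gives both a gradient bound and strong convergence to a solution. This compactness produces the ground state in the critical case and two independent supersolutions in the subcritical case. Since the convergence is strong, uniqueness follows from Picone's identity and Fatou's lemma.

Thus we need neither the AAP theorem, nor the Harnack convergence principle, nor comparison principles, nor the simplified energy or a substitute for it, nor gradient regularity. There is no distinction between $p<2$ and $p\geq2$, and $A$ is only assumed to be measurable. As far as we know, the theorem is new in this generality when $p<2$. We do not discuss the wider classes of operators in \cite{HPR,PP}.

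Several ingredients are borrowed. Picone's identity for the $p$-Laplacian is due to Allegretto and Huang \cite{AH}. Its use for the uniqueness of the ground state, the constants $c_B$ of Section~\ref{sec_main}, the summation of local weights, and the proof by contradiction of the Poincar\'e type inequality follow \cite{PT1,PR}. Harnack's inequality is applied to solutions of weighted eigenvalue problems on subdomains in \cite[Theorem~4.3]{PT3}, there after the alternative has been established. Restoring coercivity by a small $L^p$ term is a common device; see for example \cite{SW}. Comparing a function with a cut-off interpolation is classical in the calculus of variations \cite{DM,GG}. Finally, for $A=I$, local gradient bounds in the subcritical case and the convergence of approximate solutions of forced problems are studied in \cite{TT,SW}.

The paper is arranged as follows. Section~\ref{sec_pre} contains the definitions and the statement of Harnack's inequality. In Section~\ref{sec_picone} we derive a uniqueness lemma from Picone's identity. Section~\ref{sec_compact} establishes the compactness of null sequences, and the Main Theorem is stated and proved in Section~\ref{sec_main}.

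\section{Preliminaries}\label{sec_pre}

Let $1<p<\infty$, and let $\Omega\subseteq\R^n$, $n\geq2$, be a domain. The notation $S\Subset\Omega$ means that $\overline S$ is a compact subset of $\Omega$, and $\mathbf 1_S$ is the indicator function of $S$. Our only assumptions on the coefficients are
\begin{align*}
\tag{A}&A:\Omega\to\R^{n\times n}\mbox{ is measurable and symmetric},\\
\tag{E}&\forall K\Subset\Omega\ \ \exists\,\theta_K>0:\quad \theta_K|\xi|^2\leq|\xi|_A^2\leq\theta_K^{-1}|\xi|^2\quad\mbox{for }x\in K,\ \xi\in\R^n,\\
\tag{V}&V\in L^\infty_\loc(\Omega).
\end{align*}
We abbreviate $\cQ:=\cQ_{A,V}$, and write $\cQ\geq0$ if $\cQ$ is nonnegative on $\core$. The terminology is that of \cite{PR}.

\begin{definition}
We call $v\in\Wloc$ a {\em solution} of \eqref{eq} if the integral
\begin{equation}\label{weak}
\int_\Omega\big(|\nabla v|_A^{p-2}A\nabla v\cdot\nabla\varphi+V|v|^{p-2}v\varphi\big)\dx
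\end{equation}
vanishes for all $\varphi\in\core$, and a {\em supersolution} if it is nonnegative for all nonnegative $\varphi\in\core$. Uniqueness is understood up to a constant factor.
\end{definition}

\begin{definition}
Let $\cQ\geq0$. The functional $\cQ$ is {\em subcritical} in $\Omega$ if $\cQ_{A,V-W}\geq0$ for some continuous $W\geq0$, $W\not\equiv0$. Otherwise it is {\em critical}.

A {\em null sequence} is a sequence of nonnegative functions $\varphi_k\in\core$ such that $\cQ(\varphi_k)\to0$ and $\int_B\varphi_k^p\dx=1$ for some fixed open set $B\Subset\Omega$. A {\em ground state} is a positive function $\phi\in\Wloc$ to which some null sequence converges in $L^p_\loc(\Omega)$.
\end{definition}

Let $\Wc$ be the space of functions in $W^{1,p}(\Omega)$ with compact support in $\Omega$. It contains $W_0^{1,p}(D)$ for every open $D\Subset\Omega$, and $\cQ(|u|)=\cQ(u)$ on it. The mollifications $u_\delta\in\core$ of $u\in\Wc$ converge to $u$ in $W^{1,p}(\Omega)$, and $\cQ(u_\delta)\to\cQ(u)$. They are nonnegative if $u$ is nonnegative, and they converge uniformly if $u$ is continuous. In particular, the inequality $\cQ\geq0$ extends to $\Wc$, and the test functions in \eqref{weak} may be taken from $\Wc$.

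We use one result of elliptic theory, due to Serrin \cite{S} and Trudinger \cite{T}; see also \cite[Chapter~7]{PS}.

\begin{theorem}[Harnack's inequality]\label{harnack}
Let $G\Subset\Omega$ be a domain, and let $U$ be a measurable function with $|U|\leq M$ in $G$. Every solution $u$ of $Q_{A,U}(u)=0$ in $G$ has a continuous representative. If $u\geq0$ and $K\subset G$ is compact, then
$$\max_Ku\leq C_H\min_Ku,$$
where $C_H$ depends only on $n,p,K,G,\theta_G$ and $M$.
\end{theorem}

Hence solutions of \eqref{eq} are continuous, and a nonnegative solution which is not identically zero is strictly positive in $\Omega$.

\section{Picone identity}\label{sec_picone}

We need only the sign of the Picone expression and its case of equality. The functions $\varphi_k$ in the following lemma may change sign.

\begin{lemma}\label{unique}
Let $v$ be a positive continuous supersolution of \eqref{eq}. Suppose that $\varphi_k\in\core$, that $\cQ(\varphi_k)\to0$, and that $\varphi_k$ converges in $\Wloc$ to a continuous function $u$. Then $u=cv$ for some $c\in\R$.
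\end{lemma}

\begin{proof}
For $w\in\Wloc$ put $\xi:=(w/v)\nabla v$ and
$$L(w):=|\nabla w|_A^p-|\xi|_A^p-p|\xi|_A^{p-2}A\xi\cdot(\nabla w-\xi).$$
Since $|\cdot|_A^p$ is strictly convex, $L(w)\geq0$, with equality exactly where $\nabla w=\xi$. For $\varphi\in\core$ the chain rule gives Picone's identity
$$L(\varphi)=|\nabla\varphi|_A^p-|\nabla v|_A^{p-2}A\nabla v\cdot\nabla\Big(\frac{|\varphi|^p}{v^{p-1}}\Big).$$
Using the nonnegative test function $|\varphi|^p/v^{p-1}\in\Wc$ in \eqref{weak}, we obtain $\int_\Omega L(\varphi)\dx\leq\cQ(\varphi)$.

Along a subsequence, $\varphi_k\to u$ and $\nabla\varphi_k\to\nabla u$ a.e., and hence $L(\varphi_k)\to L(u)$ a.e. By Fatou's lemma $L(u)=0$ a.e., that is, $\nabla u=(u/v)\nabla v$. So the function $u/v\in\Wloc$ has zero gradient in the domain $\Omega$, and is constant.
\end{proof}

\section{Compactness of null sequences}\label{sec_compact}

We first show that $\cQ(u)$ and the $L^p$ norm of $u$ on one open set control $u$ in $L^p_\loc(\Omega)$. It suffices to check such an inequality on an extremal function, and to that function Harnack's inequality applies.

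\begin{lemma}\label{local}
Suppose that $\cQ\geq0$, and let $B,\omega\Subset\Omega$ be nonempty open sets. Then there is $C>0$ such that
\begin{equation}\label{eq_local}
\int_\omega|u|^p\dx\leq C\Big(\cQ(u)+\int_B|u|^p\dx\Big)\qquad\forall u\in\Wc.
\end{equation}
\end{lemma}

\begin{proof}
Fix a domain $G\Subset\Omega$ containing $K:=\overline B\cup\overline\omega$. For $0<\varepsilon<1$ and an open set $D$ with $G\subset D\Subset\Omega$, let
$$\mu:=\inf\Big\{\cQ(u)+\int_B|u|^p\dx+\varepsilon\int_D|u|^p\dx\ \Big|\ u\in W_0^{1,p}(D),\ \int_\omega|u|^p\dx=1\Big\}.$$
Since $\cQ\geq0$, a minimizing sequence is bounded in $L^p(D)$, and therefore, by (E) and (V), in $W_0^{1,p}(D)$. By Rellich's theorem and the weak lower semicontinuity of the gradient term, there is a minimizer $w$. Replacing $w$ by $|w|$, we may assume that $w\geq0$. Its Euler-Lagrange equation is
$$Q_{A,U}(w)=0\quad\mbox{in }D,\qquad U:=V+\mathbf 1_B+\varepsilon-\mu\mathbf 1_\omega.$$
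If $\mu\leq1$, then $|U|\leq\|V\|_{L^\infty(G)}+2$ in $G$, and Theorem~\ref{harnack} gives
$$1=\int_\omega w^p\dx\leq C_0\int_Bw^p\dx\leq C_0\,\mu,\qquad C_0:=C_H^p\,\frac{|\omega|}{|B|}\,.$$
So in all cases $\mu\geq1/C$, where $C:=\max\{1,C_0\}$ depends neither on $D$ nor on $\varepsilon$. Given $u\in\Wc$, choose $D\supset\supp u$ and let $\varepsilon\to0$ to obtain \eqref{eq_local}.
\end{proof}

The passage from $L^p_\loc$ bounds to strong compactness requires only convexity and the nonnegativity of $\cQ$. Here too the functions may change sign.

\begin{lemma}\label{compact}
Suppose that $\cQ\geq0$. Let $\varphi_k\in\core$ satisfy $\cQ(\varphi_k)\to0$ and $\int_B|\varphi_k|^p\dx=1$, where $B\Subset\Omega$ is open. Then a subsequence converges strongly in $\Wloc$ to a solution $u$ of \eqref{eq} with $\int_B|u|^p\dx=1$.
\end{lemma}

\begin{proof}
Let $\zeta\in\core$ with $0\leq\zeta\leq1$, let $w\in\Wloc$, and put
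$$z_k:=(1-\zeta^p)\varphi_k+\zeta^pw\in\Wc.$$
Where $\zeta=0$ we have $\nabla z_k=\nabla\varphi_k$. Where $\zeta>0$ the gradient is the convex combination
$$\nabla z_k=(1-\zeta^p)\nabla\varphi_k+\zeta^p\Big(\nabla w+p(w-\varphi_k)\frac{\nabla\zeta}{\zeta}\Big).$$
In both cases
$$|\nabla z_k|_A^p\leq(1-\zeta^p)|\nabla\varphi_k|_A^p+\big|\zeta\nabla w+p(w-\varphi_k)\nabla\zeta\big|_A^p.$$
Therefore the inequality $\cQ(z_k)\geq0$ implies
\begin{equation}\label{key}
\int_\Omega\zeta^p|\nabla\varphi_k|_A^p\dx\leq\cQ(\varphi_k)+\int_{\supp\zeta}\Big(\big|\zeta\nabla w+p(w-\varphi_k)\nabla\zeta\big|_A^p+V\big(|z_k|^p-|\varphi_k|^p\big)\Big)\dx.
\end{equation}
We use \eqref{key} twice.

First take $w=0$. By Lemma~\ref{local}, $\{\varphi_k\}$ is bounded in $L^p_\loc(\Omega)$, so the right-hand side of \eqref{key} is bounded. As $\zeta$ is arbitrary, $\{\varphi_k\}$ is bounded in $\Wloc$. Passing to a subsequence, we may assume that $\varphi_k\to u$ weakly in $\Wloc$ and strongly in $L^p_\loc(\Omega)$. In particular, $\int_B|u|^p\dx=1$.

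Next take $w=u$. Then also $z_k\to u$ in $L^p_\loc(\Omega)$, and \eqref{key} yields
$$\limsup_{k\to\infty}\int_\Omega\zeta^p|\nabla\varphi_k|_A^p\dx\leq\int_\Omega\zeta^p|\nabla u|_A^p\dx.$$
So the fields $\zeta A^{1/2}\nabla\varphi_k$ converge weakly to $\zeta A^{1/2}\nabla u$ in $L^p(\Omega,\R^n)$, and their norms converge to its norm. This space is uniformly convex, so the convergence is strong. By (E), $\varphi_k\to u$ in $\Wloc$.

Finally, let $\eta\in\core$ and $t\in\R$. Since $\cQ(\varphi_k+t\eta)\geq0$ and $\cQ(\varphi_k)\to0$, the strong convergence gives
\begin{align*}
0&\leq\lim_{k\to\infty}\big(\cQ(\varphi_k+t\eta)-\cQ(\varphi_k)\big)\\
&=\int_{\supp\eta}\Big(|\nabla u+t\nabla\eta|_A^p-|\nabla u|_A^p+V\big(|u+t\eta|^p-|u|^p\big)\Big)\dx.
\end{align*}
The last integral is thus minimal at $t=0$. Its derivative vanishes there, which says that $u$ solves \eqref{eq}.
\end{proof}

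\section{The Main Theorem}\label{sec_main}

The following is \cite[Theorem~6.1]{PR}, without the hypothesis that $A\in C^\alpha(\Omega)$ when $p<2$.

\begin{theorem}[Main Theorem]\label{main}
Let $1<p<\infty$, let {\rm(A)}, {\rm(E)} and {\rm(V)} hold, and assume that $\cQ=\cQ_{A,V}\geq0$. Then:
\begin{enumerate}
\item Every ground state is a positive solution of \eqref{eq}.
\item $\cQ$ is critical in $\Omega$ if and only if it has a null sequence. In this case a ground state exists, and every ground state is the locally uniform limit of a null sequence.
\item $\cQ$ has a null sequence if and only if \eqref{eq} has a unique positive continuous supersolution.
\item $\cQ$ is subcritical in $\Omega$ if and only if $\cQ_{A,V-W}\geq0$ for some strictly positive $W\in C(\Omega)$.
\item If $\phi$ is a ground state, then there is a strictly positive $W\in C(\Omega)$ with the following property. For each $\psi\in\core$ with $\int_\Omega\psi\phi\dx\neq0$ there is $C>0$ such that
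\begin{equation}\label{poincare}
\cQ(\varphi)+C\Big|\int_\Omega\varphi\psi\dx\Big|^p\geq C^{-1}\int_\Omega W|\varphi|^p\dx\qquad\forall\varphi\in\core.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is immediate from Lemma~\ref{compact}. By Theorem~\ref{harnack}, ground states are therefore continuous and strictly positive.

\medskip
\noindent{\bf Step 1: The alternative.} For a nonempty open set $B\Subset\Omega$ let
$$c_B:=\inf\Big\{\cQ(\varphi)\ \Big|\ \varphi\in\core,\ \int_B|\varphi|^p\dx=1\Big\}\geq0.$$
Taking absolute values, mollifying and normalizing, we obtain a minimizing sequence of nonnegative functions. It is a null sequence of the nonnegative functional $\cQ_{A,V-c_B\mathbf 1_B}$. Apply Lemma~\ref{compact} and Theorem~\ref{harnack} with the potential $V-c_B\mathbf 1_B$. They show that a subsequence converges in $\Wloc$ to a positive continuous function $v_B$ satisfying
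\begin{equation}\label{vB}
Q_{A,V}(v_B)=c_B\mathbf 1_B\,v_B^{p-1}\qquad\mbox{in }\Omega.
\end{equation}
In particular, $v_B$ is a supersolution of \eqref{eq}. By Lemma~\ref{local}, if $c_B>0$ for one $B$, then $c_B>0$ for all $B$. So there are two cases.

\smallskip
{\em Case (a): $c_B>0$ for all $B$.} Then there is no null sequence. If $B$ and $B'$ are disjoint, then $Q_{A,V}(v_B)$ is positive in $B$, while $Q_{A,V}(v_{B'})$ vanishes there. Hence the supersolutions $v_B$ and $v_{B'}$ are not proportional. Further, cover $\Omega$ by open balls $B_j\Subset\Omega$, $j\geq1$, and choose continuous functions $0\leq\chi_j\leq1$ with $\{\chi_j>0\}=B_j$. The function
$$W:=\sum_{j=1}^\infty2^{-j}\min\{1,c_{B_j}\}\,\chi_j$$
is continuous and strictly positive, and
$$\int_\Omega W|\varphi|^p\dx\leq\sum_{j=1}^\infty2^{-j}c_{B_j}\int_{B_j}|\varphi|^p\dx\leq\cQ(\varphi)\qquad\forall\varphi\in\core.$$
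In particular, $\cQ$ is subcritical.

\smallskip
{\em Case (b): $c_B=0$ for all $B$.} Then $\cQ$ is critical, because a continuous $W\geq0$ with $W\not\equiv0$ is bounded below by a positive constant on some ball. The sequence defining $v_B$ is a null sequence of $\cQ$, so $v_B$ is a ground state. By Lemma~\ref{unique}, every positive continuous supersolution is a multiple of $v_B$.

\smallskip
Comparing the two cases, we obtain parts 2, 3 and 4, except for the assertion on locally uniform convergence.

\medskip
\noindent{\bf Step 2: Locally uniform convergence.} Let the ground state $\phi$ be the limit of a null sequence $\{\varphi_k\}$ normalized on $B$. By Lemma~\ref{compact} we may assume that $\varphi_k\to\phi$ in $\Wloc$. Let $\Omega_N\Subset\Omega$ be open sets increasing to $\Omega$. For fixed $N$, take $\chi\in\core$ with $0\leq\chi\leq1$ and $\chi=1$ in $\Omega_N$. The functions
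$$z_k:=(1-\chi)\varphi_k+\chi\phi\in\Wc$$
are nonnegative, continuous, and equal to $\phi$ in $\Omega_N$. Both $z_k$ and $\varphi_k$ tend to $\phi$ in $\Wloc$, and they coincide outside $\supp\chi$. Hence $\cQ(z_k)-\cQ(\varphi_k)\to0$, and so $\cQ(z_k)\to0$. Mollifying $z_k$ for a large $k$, we find a nonnegative $h_N\in\core$ with
$$\cQ(h_N)<\frac1N\qquad\mbox{and}\qquad|h_N-\phi|<\frac1N\quad\mbox{in }\Omega_N.$$
Since $\|h_N\|_{L^p(B)}\to\|\phi\|_{L^p(B)}=1$, the functions $h_N/\|h_N\|_{L^p(B)}$, with $N$ large, form a null sequence converging to $\phi$ locally uniformly.

\medskip
\noindent{\bf Step 3: The Poincar\'e type inequality.} Let $\phi$ be a ground state, and fix a ball $B\Subset\Omega$. The constant $c_B$ of the functional $\cQ_{A,V+\mathbf 1_B}$ is at least $1$. So Case (a) applies to this functional, and gives a strictly positive $W\in C(\Omega)$ with
\begin{equation}\label{first}
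\int_\Omega W|\varphi|^p\dx\leq\cQ(\varphi)+\int_B|\varphi|^p\dx\qquad\forall\varphi\in\core.
\end{equation}
Let $\psi\in\core$ satisfy $\int_\Omega\psi\phi\dx\neq0$. We claim that for some $C_1>0$
\begin{equation}\label{second}
\int_B|\varphi|^p\dx\leq C_1\Big(\cQ(\varphi)+\Big|\int_\Omega\varphi\psi\dx\Big|^p\Big)\qquad\forall\varphi\in\core.
\end{equation}
Otherwise there are $\varphi_k\in\core$, possibly changing sign, with
$$\int_B|\varphi_k|^p\dx=1,\qquad\cQ(\varphi_k)\to0,\qquad\int_\Omega\varphi_k\psi\dx\to0.$$
By Lemma~\ref{compact}, a subsequence converges in $\Wloc$ to a nonzero solution $u$, which is continuous by Theorem~\ref{harnack}. Lemma~\ref{unique} with $v=\phi$ shows that $u=c\phi$ with $c\neq0$. But then $0=\int_\Omega u\psi\dx=c\int_\Omega\phi\psi\dx\neq0$, a contradiction. Now \eqref{first} and \eqref{second} give \eqref{poincare} with $C=1+C_1$.
\end{proof}

The proof also describes the behavior of an arbitrary null sequence.

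\begin{corollary}
Under the assumptions of Theorem~\ref{main}, every null sequence converges strongly in $\Wloc$ to a ground state.
\end{corollary}

\begin{proof}
Let the sequence be normalized on $B$. By Lemmas~\ref{compact} and~\ref{unique}, each subsequence has a further subsequence converging in $\Wloc$ to $cv_B$ for some $c\geq0$. The normalization forces $c=1$, so the whole sequence converges to $v_B$.
\end{proof}

\end{document}
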